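\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Mixed braid groups by elementary means]{The topological complexity of mixed braid groups by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short elementary proofs of the bounds of Grant and Recio-Mitter for the topological complexity of mixed braid groups. The upper bound $2n-3$ comes from rotating a configuration so that it does not lie on a vertical line. The lower bound comes from the parity of the number of linked strands, and it gives $2n-3$ for every group between the pure and the full braid group. Both proofs apply to higher topological complexity. In a separate final section we use Morse theory to extend the upper bound to the full braid group.
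\end{abstract}

\maketitle

\section{Introduction}

Farber's topological complexity $\TC(X)$ \cite{Far03} records how many continuous rules are needed to join any two points of a space $X$ by a path. It depends only on the homotopy type of $X$, so each discrete group $\pi$ has an invariant $\TC(\pi)=\TC(K(\pi,1))$.

Fix $n\ge2$. For a subgroup $G$ of the symmetric group $\Sym_n$, let $B_n^G$ be the group of braids on $n$ strands whose permutation belongs to $G$. The two extremes are the pure braid group $P_n$ and the full braid group $B_n$. Farber and Yuzvinsky \cite{FY} showed that $\TC(P_n)=2n-3$, and Grant and Recio-Mitter \cite{GRM} obtained upper and lower bounds for many of the intermediate groups. We give new proofs of their results, in the following form.

\begin{thm}\label{thm:upper}
We have $\TC(B_n^G)\le 2n-3$ in each of the following cases:
\begin{itemize}
\item $G\le\Sym_{n-k}\times\Sym_k$ and $\gcd(n,k)=\gcd(n-1,k)=\gcd(n-1,k-1)=1$;
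\item $G\le\Sym_{n-2}\times\{1\}^2$.
\end{itemize}
\end{thm}

\begin{thm}\label{thm:lower}
We have $\TC(B_n^G)\ge 2n-3$ for every $G\le\Sym_n$.
\end{thm}

\begin{cor}\label{cor:exact}
In both cases of Theorem \ref{thm:upper}, $\TC(B_n^G)=2n-3$.
\end{cor}

Theorem \ref{thm:upper} is \cite[Theorem 1.1]{GRM}. The proof given there, which is the only one we know of, uses Grant's bound in terms of the centre \cite{G}, the theory of duality groups, a computation of the centre of $B_n^G$, and the classification of periodic braids. We replace all four by a motion planner made of straight lines and rotations. The coprimality conditions enter through B\'ezout's identity.

Theorem \ref{thm:lower} contains \cite[Theorem 1.2]{GRM}, which gives $2n-k-1$ for $G\le\Sym_{n-k}\times\Sym_k$ with $k\ge2$, and $2n-3$ for $G\le\Sym_{n-1}\times\{1\}$. The stronger inequality can already be extracted from the literature. Bianchi and Recio-Mitter \cite{BRM} proved that $\TC(B_n)\ge n-1+\mathsf{cd}([P_n,P_n])$, by an argument valid for every $G$. Bianchi \cite{Bia} then showed that this cohomological dimension is $n-2$, using discrete Morse theory and a spectral sequence. Our proof needs only winding numbers and the cohomology ring of a torus.

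Both proofs build on earlier ideas. Sorting configurations by their real parts goes back to Fox and Neuwirth \cite{FoN}. Farber \cite{Far18} describes motion planners for ordered configurations based on such sorting, and saves one rule by projecting along the direction defined by the first two points. Our function $u$ is a $G$-invariant substitute for that direction; compare the use of the discriminant for three points in \cite{BRM}. The lower bound follows the principle of Grant, Lupton and Oprea \cite{GLO} that one should look for two subgroups with disjoint conjugates, and as in \cite{GLO,GRM,BRM} we tell them apart by linking numbers. The new ingredient is a pair of tori which are distinguished by a parity. For tori the principle takes a few lines to prove, so we do not need to quote it.

The two theorems are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and their versions for higher topological complexity in Section \ref{sec:higher}. Section \ref{sec:further} is a complement on which nothing else depends. It uses less elementary tools to treat further groups, and shows in particular that $\TC(B_n)=2n-3$. To our knowledge this was previously known only for $n\le3$ \cite{BRM}.

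\section{Topological complexity}\label{sec:tc}

Let $X$ be path-connected, and let $p\colon X^I\to X\times X$ be the fibration sending a path to its endpoints. Then $\TC(X)$ is the least $d$ for which $X\times X$ is a union of $d+1$ open sets, over each of which $p$ has a continuous section. We use two immediate facts about a subset $U\subseteq X\times X$.

\begin{itemize}
\item[(A)] If the inclusion of $U$ is null-homotopic, then $p$ has a section over $U$. This follows by lifting the homotopy.
\item[(B)] If $p$ has a section $s$ over $U$, then the coordinates of any loop $\alpha$ in $U$ are freely homotopic loops in $X$. The homotopy is $s\circ\alpha$.
\end{itemize}

We also use the classical cup-length argument for the torus $T^d=(S^1)^d$.

\begin{lem}\label{lem:torus}
Let $d\ge1$. If $d$ open sets cover $T^d$, then one of them contains a loop which is essential in $T^d$.
\end{lem}

\begin{proof}
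Suppose that $U_1,\dots,U_d$ is an open cover with no such loop. An integral cohomology class of degree one is determined by its values on loops. So the $i$th standard generator of $H^1(T^d)$ vanishes on $U_i$, and lifts to $H^1(T^d,U_i)$. The product of the $d$ generators then lifts to $H^d(T^d,\bigcup_iU_i)=0$. But this product is non-zero.
\end{proof}

\section{Braid groups and configuration spaces}

From now on we write
\[
F_n=\{(x_1,\dots,x_n)\in\C^n\mid x_i\ne x_j\text{ whenever }i\ne j\},\qquad X=F_n/G.
\]
It is classical that $F_n/\Sym_n$ is a $K(B_n,1)$ \cite{FaN,FoN}. The space $X$ is its covering with fundamental group $B_n^G$, so $\TC(B_n^G)=\TC(X)$. The unit circle $S^1\subset\C$ acts on $F_n$ and on $X$ by multiplication.

Each of our bounds rests on one integer-valued function.

\begin{defn}
For a configuration $x$ in $F_n$ or in $X$, let $\nu(x)\in\{1,\dots,n\}$ be the number of distinct real parts of its points. For a tuple of configurations, put $\nu(x^1,\dots,x^m)=\nu(x^1)+\dots+\nu(x^m)$.
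\end{defn}

\begin{defn}
Let $\alpha=(\alpha_1,\dots,\alpha_n)$ be a loop in $F_n$. For $i\ne j$, the \emph{linking number} $\lk_{ij}(\alpha)=\lk_{ji}(\alpha)$ is the winding number of $\alpha_i-\alpha_j$ about $0$. The $i$th strand is \emph{linked} if $\lk_{ij}(\alpha)\ne0$ for some $j$. We write $\ell(\alpha)$ for the number of linked strands.
\end{defn}

\begin{lem}\label{lem:invariant}
If two loops $\alpha,\beta$ in $F_n$ become freely homotopic in $X$, then $\ell(\alpha)=\ell(\beta)$.
\end{lem}

\begin{proof}
The homotopy lifts to a free homotopy in $F_n$ from $\alpha$ to $g\beta$, for some $g\in G$. Homotopies preserve winding numbers, and $g$ only relabels the strands.
\end{proof}

\section{Upper bounds}\label{sec:upper}

On $X\times X$ the function $\nu$ takes the values $2,\dots,2n$. We show that one rule suffices for each value, and that a rotation avoids the value $2$. The first lemma is stated for any number $m$ of factors, with a view to Section \ref{sec:higher}.

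\begin{lem}\label{lem:levels}
Each level set $\{\nu=c\}\subseteq X^m$ has an open neighbourhood $V_c$ whose inclusion into $X^m$ is null-homotopic.
\end{lem}

\begin{proof}
Order the points of $x\in F_n$ by real part, breaking ties by imaginary part. Let $\rho(x)\in F_n$ be obtained by replacing each $x_i$ with its rank in $\{1,\dots,n\}$. The segment from $x$ to $\rho(x)$ stays in $F_n$: if $x_i$ precedes $x_j$, then the $i$th point is strictly to the left of the $j$th at all positive times. Applying $\rho$ in each factor gives a $G^m$-equivariant function $\rho\colon F_n^m\to F_n^m$ with finite image.

This function is locally constant on $E=\{x\in F_n^m\mid\nu(x)=c\}$. Indeed, a small perturbation preserves all strict inequalities between real parts and between imaginary parts. If it also preserves $\nu$, it cannot separate two equal real parts within a configuration, so it preserves the ranks.

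For $v\in\rho(E)$ put $E_v=E\cap\rho^{-1}(v)$ and
\[
W_v=\{x\in F_n^m\mid \text{the segment $[x,v]$ lies in $F_n^m$, and } d(x,E_v)<d(x,E\setminus E_v)\},
\]
where $d$ is Euclidean distance. The sets $W_v$ are open and pairwise disjoint, and $gW_v=W_{gv}$ for $g\in G^m$. By the previous two paragraphs, $E_v\subseteq W_v$. Let $V_c$ be the image of $\bigcup_vW_v$ in $X^m$. Moving each $W_v$ to $v$ along straight lines is an equivariant homotopy, so it induces a deformation of $V_c$ into a finite subset of $X^m$. Since $X^m$ is path-connected, the lemma follows.
\end{proof}

\begin{lem}\label{lem:direction}
In both cases of Theorem \ref{thm:upper} there is a continuous map $u\colon X\to S^1$ such that
\[
u(\lambda x)=\lambda u(x)\ \text{ for all }\lambda\in S^1,\qquad u(x)\ne1\ \text{ if }\nu(x)=1.
\]
\end{lem}

\begin{proof}
Any $G$-invariant set $P$ of ordered pairs of distinct indices defines a map
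\[
u_P\colon X\to S^1,\qquad u_P(x)=\prod_{(i,j)\in P}\frac{x_i-x_j}{|x_i-x_j|},
\]
and $u_P(\lambda x)=\lambda^{|P|}u_P(x)$. If $\nu(x)=1$ then every factor is $\pm\sqrt{-1}$, so $u_P(x)=\pm(\sqrt{-1})^{|P|}$. It is therefore enough to find invariant sets $P_s$ whose sizes have greatest common divisor $1$. For then $\sum_se_s|P_s|=1$ for some integers $e_s$, and $u=\prod_su_{P_s}^{e_s}$ has both properties.

In the second case, take the set consisting of the single pair $(n-1,n)$.

In the first case, put $a=n-k$. Take the pairs within the first block, the pairs within the second block, and the pairs from the first block to the second. The sizes are
\[
a(a-1),\qquad k(k-1),\qquad ak.
\]
Modulo a prime dividing all three, the pair $(a,k)$ would be $(0,0)$, $(1,0)$ or $(0,1)$. That prime would then divide $\gcd(n,k)$, $\gcd(n-1,k)$ or $\gcd(n-1,k-1)$ respectively, contrary to the hypothesis.
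\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Define $\eta\colon X\times X\to X\times X$ by
\[
\eta(x,y)=\bigl(u(x)^{-1}x,\ u(x)^{-1}y\bigr).
\]
The first entry satisfies $u=1$, and hence $\nu\ge2$. So $\nu(\eta(x,y))\ge3$, and the $2n-2$ open sets $\eta^{-1}(V_c)$ with $3\le c\le2n$ cover $X\times X$. By Lemma \ref{lem:levels} and (A), $p$ has a section $s_c$ over $V_c$. Rotating its paths back gives the section
\[
(x,y)\longmapsto u(x)\cdot s_c(\eta(x,y))
\]
over $\eta^{-1}(V_c)$. Thus $\TC(X)\le2n-3$.
\end{proof}

\begin{rem}
The map $(\lambda,x)\mapsto\lambda x$ is a homeomorphism $S^1\times u^{-1}(1)\to X$, so the full twist generates a direct factor of $B_n^G$. This answers the question in \cite[Remark 4.6]{GRM}. For the group $G=\Sym_5\times\Sym_3$ mentioned there, the relevant identity is $-20+6+15=1$.
\end{rem}

\section{Lower bounds}\label{sec:lower}

We build tori of configurations by adding two points at a time.

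\begin{lem}\label{lem:parity}
For each $r\ge1$ there is a map $\varphi_r\colon T^{r-1}\to F_r$ such that, for every essential loop $\alpha$ in $T^{r-1}$, the number $\ell(\varphi_r\alpha)$ is positive and congruent to $r$ modulo $2$.
\end{lem}

\begin{proof}
Take $\varphi_1=0$ and $\varphi_2(z)=(0,z)$. Suppose that $\varphi_r$ is given. After rescaling, we may assume that all its coordinates have modulus less than $\frac12$. Let $\gamma\colon S^1\to\C$ be the figure eight based at $\frac12$ which runs anticlockwise round the circle $|\zeta|=\frac12$ and then clockwise round the circle $|\zeta-1|=\frac12$. Set
\[
\varphi_{r+2}(t,z,w)=\bigl(\varphi_r(t),\ z,\ z\gamma(w)\bigr),\qquad (t,z,w)\in T^{r-1}\times S^1\times S^1.
\]
This lies in $F_{r+2}$, because $|\gamma|\ge\frac12$ and $\gamma$ avoids $1$.

Let $\alpha$ be an essential loop in $T^{r+1}$, with degree $a$ in $z$ and degree $b$ in $w$. The old points are always closer to $0$ than the new ones, so they may be replaced by $0$ when computing linking numbers with a new point. As $\gamma$ has winding number $1$ about $0$ and $-1$ about $1$, we find for every $i\le r$ that
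\[
\lk_{i,r+1}=a,\qquad \lk_{i,r+2}=a+b,\qquad \lk_{r+1,r+2}=a-b.
\]
If $(a,b)\ne(0,0)$, at most one of these three numbers vanishes. Every strand is involved in two of them, so all $r+2$ strands are linked. If $(a,b)=(0,0)$, the two new strands link nothing. In that case the $t$-component of $\alpha$ is essential, and the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\psi\colon T^{n-2}\to F_n$ be $\varphi_{n-1}$ together with one distant stationary point. This point links nothing, so it does not affect $\ell$. The maps $\psi$ and $\varphi_n$ induce a map
\[
\Phi\colon T^{2n-3}=T^{n-2}\times T^{n-1}\longrightarrow X\times X.
\]
Suppose that $X\times X$ is covered by $2n-3$ open sets over which $p$ has sections. By Lemma \ref{lem:torus}, the preimage of one of them contains a loop $(\alpha,\beta)$ which is essential in $T^{2n-3}$. By (B) and Lemma \ref{lem:invariant},
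\[
\ell(\psi\alpha)=\ell(\varphi_n\beta).
\]
At least one of $\alpha$ and $\beta$ is essential, so this number is positive by Lemma \ref{lem:parity}. A null-homotopic loop has no linked strands, so both are essential. Lemma \ref{lem:parity} now says that the same number is congruent to $n-1$ and to $n$ modulo $2$, which is absurd. Thus $\TC(X)\ge2n-3$.
\end{proof}

Corollary \ref{cor:exact} follows at once.

\section{Higher topological complexity}\label{sec:higher}

Let $m\ge2$. Rudyak's invariant $\TC_m(X)$ \cite{Rud} is defined like $\TC(X)$, using the fibration $p^m\colon X^I\to X^m$ which evaluates a path at $m$ equally spaced times from $0$ to $1$. Facts (A) and (B) hold for $p^m$, for the same reasons. The next result contains Theorems 6.3 and 6.4 and Corollary 6.5 of \cite{GRM}. The case of $P_n$ is due to Gonz\'alez and Grant \cite{GG}.

\begin{thm}\label{thm:higher}
For every $G\le\Sym_n$ we have $\TC_m(B_n^G)\ge m(n-1)-1$. Equality holds in both cases of Theorem \ref{thm:upper}.
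\end{thm}

\begin{proof}
For the lower bound use $\psi\times\varphi_n\times\dots\times\varphi_n$, with $m-1$ copies of $\varphi_n$. Its domain is a torus of dimension $d=m(n-1)-1$. A cover of $X^m$ by $d$ open sets with sections would give an essential loop in this torus whose $m$ components have the same value of $\ell$ in $F_n$. As before, this value is positive, so all components are essential, and the first two give it opposite parities.

For the upper bound put $\eta(x)=u(x^1)^{-1}x$ for $x=(x^1,\dots,x^m)\in X^m$. Then $\nu(\eta(x))\ge m+1$. So the $m(n-1)$ open sets $\eta^{-1}(V_c)$ with $m+1\le c\le mn$ cover $X^m$. They carry the sections $x\mapsto u(x^1)\cdot s_c(\eta(x))$, where $s_c$ is a section of $p^m$ over $V_c$.
\end{proof}

\section{Further subgroups}\label{sec:further}

The proofs of the results above are complete. We close by showing that rotations also save a rule for some groups which admit no map $u$. These include $B_n$, and all the remaining groups covered by the intermediate criterion \cite[Theorem 4.1]{GRM}. We combine Grant's use of connected fixed sets \cite[Section 5]{G} with the index estimate of Andreotti and Frankel \cite{AF}.

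We quote two facts from equivariant Morse theory \cite[Section 4]{Was}, for a smooth circle action with finite stabilisers.
\begin{itemize}
\item[(M1)] A smooth invariant function can be $C^2$-approximated on any compact set by smooth invariant functions whose critical orbits are non-degenerate.
\item[(M2)] A compact regular sublevel set of a function of the latter kind is built, up to equivariant homotopy equivalence, by attaching one disc bundle $S^1\times_HD^j$ for each critical orbit in it. Here $H$ is the stabiliser, which acts orthogonally on $D^j$, and $j$ is the index.
\end{itemize}

\begin{thm}\label{thm:further}
Suppose that the fixed set $X^H$ is empty or path-connected for every finite subgroup $H\le S^1$. Then $\TC_m(B_n^G)=m(n-1)-1$.
\end{thm}

\begin{proof}
Only the upper bound remains to be shown. Replace $X$ by its deformation retract $\{\sum_ix_i=0\}$, which contains $X^H$ for all $H\ne1$. Then $Y=X^m$ is a complex manifold of dimension $N=m(n-1)$, on which $S^1$ acts diagonally with finite stabilisers.

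The fibration $p^m$ has a section over every orbit. Indeed, if $y\in Y$ has stabiliser $H$, choose a path $\omega$ in $X^H$ with $p^m(\omega)=y$, and send $\lambda y$ to $\lambda\omega$.

Let $f$ be the function on $Y$ obtained by summing
\[
\sum_i|x_i|^2+\sum_{i\ne j}|x_i-x_j|^{-2}
\]
over the $m$ factors. It is invariant and strictly plurisubharmonic, and its sublevel sets are compact. As $Y$ has the homotopy type of a finite complex, its identity map is homotopic to a map into $\{f<c\}$ for some $c$. Choose an approximation $h$ as in (M1) which, on $\{f\le c+3\}$, is strictly plurisubharmonic and satisfies $|h-f|<1$. For a regular value $b\in(c+1,c+2)$ of $h$, the set $M=\{f<c+3,\ h\le b\}$ is compact and contains $\{f<c\}$.

At a critical point in $M$, the Hessian $Q$ of $h$ satisfies $Q(v)+Q(\sqrt{-1}\,v)>0$ for $v\ne0$. Let $W$ be the direct sum of a maximal negative definite subspace and the tangent line to the orbit. This line lies in the kernel of $Q$, so $Q\le0$ on $W$. Hence $W\cap\sqrt{-1}\,W=0$. So $W$ has real dimension at most $N$, and the index is at most $N-1$.

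Triangulate the discs in (M2) equivariantly and apply equivariant cellular approximation \cite[Section II.2]{tD}. This gives an equivariant homotopy equivalence $Z\to M$, where $Z$ is a finite $S^1$-CW complex with cells $S^1/K\times D^j$, $0\le j\le N-1$. Let $e\colon Z\to Y$ be the resulting map. For each $j$, thicken the union of the open equivariant $j$-cells radially into the higher cells. We obtain $N$ open sets covering $Z$, each of which deforms onto finitely many orbits. By homotopy lifting, $e^*p^m$ has a section over each of them. The identity of $Y$ factors through $e$ up to homotopy, so pulling back this cover gives $\TC_m(X)\le N-1$.
\end{proof}

\begin{cor}
We have $\TC_m(B_n^G)=m(n-1)-1$ if $G=\Sym_{n_1}\times\dots\times\Sym_{n_s}$ with $n_1+\dots+n_s=n$. The same holds whenever $B_n^G$ modulo its centre is torsion-free. In particular, $\TC(B_n)=2n-3$.
\end{cor}

\begin{proof}
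Let $H\le S^1$ have order $q\ge2$. In the first case, regard the points as coloured with $s$ colours. In a configuration fixed by $H$, each colour class consists of free $H$-orbits and possibly the origin. The residues of the $n_i$ modulo $q$ thus determine whether the origin is occupied, and by which colour. So $X^H$ is either empty or a coloured configuration space of the connected surface $(\C\setminus\{0\})/H$, and such a space is path-connected.

In the second case we may assume $n\ge3$, since the first case covers $n=2$. We claim that $X^H$ is empty. Otherwise, rotating a point of $X^H$ through the angle $2\pi/q$ gives a braid $\beta\in B_n^G$ with non-trivial permutation. Its power $\beta^q$ is the full twist, which is central. The permutation moves some two-element set $\{i,j\}$, so $\beta$ does not commute with a pure braid whose only non-zero linking number is $\lk_{ij}$. Thus $\beta$ is a non-trivial torsion element modulo the centre, a contradiction.
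\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} A. Andreotti and T. Frankel, \emph{The Lefschetz theorem on hyperplane sections}, Ann. of Math. (2) \textbf{69} (1959), 713--717.

\bibitem{Bia} A. Bianchi, \emph{On the homology of the commutator subgroup of the pure braid group}, arXiv:1905.05099.

\bibitem{BRM} A. Bianchi and D. Recio-Mitter, \emph{Topological complexity of unordered configuration spaces of surfaces}, Algebr. Geom. Topol. \textbf{19} (2019), 1359--1384.

\bibitem{tD} T. tom Dieck, \emph{Transformation groups}, de Gruyter, Berlin, 1987.

\bibitem{FaN} E. Fadell and L. Neuwirth, \emph{Configuration spaces}, Math. Scand. \textbf{10} (1962), 111--118.

\bibitem{Far03} M. Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. \textbf{29} (2003), 211--221.

\bibitem{Far18} M. Farber, \emph{Configuration spaces and robot motion planning algorithms}, in: Combinatorial and toric homotopy, World Scientific, 2018, 263--303.

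\bibitem{FY} M. Farber and S. Yuzvinsky, \emph{Topological robotics: subspace arrangements and collision free motion planning}, Amer. Math. Soc. Transl. Ser. 2 \textbf{212} (2004), 145--156.

\bibitem{FoN} R. Fox and L. Neuwirth, \emph{The braid groups}, Math. Scand. \textbf{10} (1962), 119--126.

\bibitem{GG} J. Gonz\'alez and M. Grant, \emph{Sequential motion planning of non-colliding particles in Euclidean spaces}, Proc. Amer. Math. Soc. \textbf{143} (2015), 4503--4512.

\bibitem{G} M. Grant, \emph{Topological complexity, fibrations and symmetry}, Topology Appl. \textbf{159} (2012), 88--97.

\bibitem{GLO} M. Grant, G. Lupton and J. Oprea, \emph{New lower bounds for the topological complexity of aspherical spaces}, Topology Appl. \textbf{189} (2015), 78--91.

\bibitem{GRM} M. Grant and D. Recio-Mitter, \emph{Topological complexity of subgroups of Artin's braid groups}, in: Topological complexity and related topics, Contemp. Math. \textbf{702} (2018), 165--176; arXiv:1607.04830.

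\bibitem{Rud} Yu. B. Rudyak, \emph{On higher analogs of topological complexity}, Topology Appl. \textbf{157} (2010), 916--920.

\bibitem{Was} A. G. Wasserman, \emph{Equivariant differential topology}, Topology \textbf{8} (1969), 127--150.

\end{thebibliography}

\end{document}
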